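\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}

\def\CC{\mathbb C}\def\QQ{\mathbb Q}\def\PP{\mathbb P}
\def\bA{\mathbb A}\def\NN{\mathbb N}\def\GG{\mathbb G}\def\LL{\mathbb L}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cS{\mathcal S}
\def\cO{\mathcal O}\def\cV{\mathcal V}
\def\bE{\mathbf E}\def\bF{\mathbf F}\def\bC{\mathbf C}
\def\bD{\mathbf D}\def\bc{\mathbf c}\def\be{\mathbf e}
\def\fa{\mathfrak a}\def\fm{\mathfrak m}
\def\Ob{\mathcal Ob}\def\virt{^{\mathrm{vir}}}\def\loc{_{\mathrm{loc}}}
\def\lra{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
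\DeclareMathOperator{\Sym}{Sym}

\title{Localizing virtual cycles by non-resonant cosections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We localize the virtual cycle of a relative perfect obstruction theory by a cosection that need not descend to the absolute obstruction sheaf and need not vanish on the intrinsic normal cone. The hypothesis is a non-resonance condition on the residue of the cosection. The theorem applies to all logarithmic perfect obstruction theories. We determine exactly the smooth base stacks over which it holds and, for normal crossing log structures, exactly which resonances must be excluded.
\end{abstract}
\maketitle

\section{Introduction}

Cosections are a basic tool for computing virtual cycles. Kiem and Li \cite[Theorems 1.1 and 5.1]{KL} proved that if the obstruction sheaf of $\cM$ surjects onto $\cO_U$ over an open $U\subset\cM$, then $[\cM]\virt$ has a canonical lift to $\cM\setminus U$.

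In practice the obstruction theory is usually relative to an Artin stack $\cS$, and the cosection $\sigma$ is first given on the relative obstruction sheaf $\Ob_{\cM/\cS}$. The theorem of Kiem and Li requires $\sigma$ to descend to the absolute obstruction sheaf. This gives \emph{cone reduction}: $\sigma$ vanishes on the support of the intrinsic normal cone.

All later forms of the theorem that we know rest on cone reduction. They include the versions for virtual pullbacks \cite{CKL}, for general intersection theories \cite{KP1} and for derived stacks \cite{AKLPR,KP2}. In the relative setting cone reduction is a hypothesis \cite[Assumption 1.4]{KP2}, which holds for descending cosections and for the locked cosections of \cite{KP2}. Cosections of log obstruction sheaves appear in \cite{CJR,JL}, where they serve to modify the obstruction theory along the boundary.

In this paper we prove a localization theorem that does not need cone reduction. Locally $\cM$ is cut out by functions $s_i$ on a scheme smooth over $\cS$, and a relative cosection $\sigma=(\sigma_i)$ satisfies an identity of relative one-forms
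\begin{equation}\label{basic}
df=\sum s_i\,\omega_i,\qquad f=\sum\sigma_is_i .
\end{equation}
Let $\fa_x$ be the Lie algebra of the automorphism group of the image of $x\in\cM$ in $\cS$. The $\omega_i$ can be evaluated on $u\in\fa_x$, and the \emph{residue} of $\sigma$ is $\rho_x(u)=(\omega_i(u))$. It is a linear form on a subspace $K_x$ of the obstruction space (Definition \ref{def-res}). Every cosection has a canonical residue, defined on the minimal obstruction space. In our examples the residue is \emph{full}, meaning that $K_x$ is the whole obstruction space.

We call $\cS$ \emph{Fuchsian} if its arcs $\gamma(t)$ are generically invariant, to first order, under rescaling of $t$ (Definition \ref{def-fuchs}). Quotients of spherical varieties are Fuchsian. So are \emph{toric} stacks, by which we mean stacks \'etale over Olsson's stack of fine saturated log structures \cite{Ol}, such as Artin fans. An obstruction theory over a toric stack is a logarithmic one, and then $\fa_x=\Hom(\Gamma_x,\CC)$, where $\Gamma_x$ is the characteristic monoid at $x$. We put
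\[
\Sigma_x=\begin{cases}
(\QQ\cap[0,1])^n&\text{if $\cS$ is smooth and toric, with }\Gamma_x\cong\NN^n,\\
\Hom(\Gamma_x,\QQ_{\ge0})&\text{if $\cS$ is singular and toric},\\
\fa_x&\text{otherwise.}
\end{cases}
\]

\begin{theo}[Localization by a non-resonant cosection]\label{main}
Let $\cM$ be a Deligne-Mumford stack with a perfect obstruction theory relative to a Fuchsian stack $\cS$. Let $\sigma:\Ob_{\cM/\cS}|_U\to\cO_U$ be a cosection over an open $U\subset\cM$, and let $\rho$ be a residue of $\sigma$. Suppose $(\sigma,\rho)$ is \emph{non-resonant}:
\begin{equation}\label{nonres}
\sigma_x|_{K_x}\ne\rho_x(u)\qquad\text{for all }x\in U\text{ and }u\in\Sigma_x .
\end{equation}
Then $(\sigma,\rho)$ determines a class
\[
[\cM]\virt\loc\in A_*(\cM\setminus U)
\]
whose push-forward to $\cM$ is $[\cM]\virt$. This class is deformation invariant. If cone reduction holds for $\sigma$, it is the class of Kiem and Li.
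\end{theo}

When $\cS$ is a point, $\rho=0$ is a full residue and \eqref{nonres} says that $\sigma$ is surjective. This is the theorem of Kiem and Li. In general the cone may span the obstruction space at a point of $U$, so that every cosection satisfying cone reduction vanishes there (Example \ref{ex-span}).

One would like every surjective relative cosection to localize the virtual cycle, over every base. This is false, and the next theorem shows that the two hypotheses of Theorem \ref{main} are sharp.

\begin{theo}\label{sharp}
\begin{enumerate}
\item Theorem \ref{main} holds over a smooth Artin stack $\cS$ if and only if $\cS$ is Fuchsian. Over any other smooth $\cS$ there is an Artinian scheme $\cM$ with $\deg[\cM]\virt>0$ carrying a surjective cosection with full residue zero.
\item Let $\cS=[\bA^1/\GG_m]^n$ and $u_0\in(\QQ\cap[0,1])^n$. There is a projective $\cM$ over $\cS$ with $\deg[\cM]\virt\ne0$, carrying a cosection with a full residue, such that the equation $\sigma_x=\rho_x(u)$ has exactly one solution $(x,u)$, and $u=u_0$.
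\end{enumerate}
\end{theo}

As an application, the cosection used by Jiang and Thomas \cite{JT} on the dual obstruction cone still localizes the virtual cycle to the zero section in the logarithmic setting, although it no longer satisfies cone reduction (Corollary \ref{cor-JT}).

Two ingredients prove Theorem \ref{main}. The first replaces cone reduction: each vector $y$ of the cone satisfies $\sigma(y)=\rho(u)(y)$ for some $u\in\Sigma_x$, and $u$ varies regularly with $y$ on a suitable cover. Thus $y$ is killed by a nonzero linear form $\sigma-\rho(u)$ that depends on $y$. The second is a localized Gysin map for such moving cosections.

Sections 2 and 3 construct this Gysin map. Section 4 defines residues and proves the substitute for cone reduction. Theorem \ref{main} is proved in Section 5 and Theorem \ref{sharp} in Section 6. Section 7 contains the application.

\smallskip
\noindent\textbf{Notation}: We work over $\CC$. Schemes and Deligne-Mumford (DM) stacks are separated and of finite type. The Artin stack $\cS$ is reduced, pure dimensional and locally of finite type. As in \cite{KL}, $A_*$ denotes cycles with $\QQ$-coefficients modulo rational equivalence. Points are $\CC$-points unless called generic, and data attached to the points of a stack are assumed compatible with isomorphisms. An affine bundle is a torsor under a vector bundle; its flat pull-back is an isomorphism on $A_*$.

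\section{Localized Gysin maps for moving cosections}

Let $Y'$ be a closed subset of a scheme $Y$, let $Q$ be a vector bundle of rank $r$ on $Y$, and let $\theta:Q\to\cO$ be a surjection defined over $Y\setminus Y'$. Applying the localized Gysin map of \cite[\S2]{KL} to cycles in the zero section gives
\[
e(Q,\theta):A_*Y\lra A_{*-r}Y',
\]
whose push-forward to $Y$ is $c_r(Q)\cap(\cdot)$.

We recall its definition in a convenient form, assuming $r>0$. Over the bundle of rank one quotients of $Q$, let $0\to G\to Q\to\cO(1)\to0$ be the tautological sequence. Let $\pi:\hat Y\to Y$ be the union of the section defined by $\theta$ and all the fibres over $Y'$. It is proper and surjective. The trivialization $\theta$ of $\cO(1)$ outside $\pi^{-1}Y'$ defines a pseudo-divisor $D$ on $\hat Y$, and
\begin{equation}\label{euler}
e(Q,\theta)\,\pi_*\alpha=\pi_*\bigl(D\cdot c_{r-1}(G)\cap\alpha\bigr),\qquad\alpha\in A_*\hat Y .
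\end{equation}
For a subvariety not lying over $Y'$ this is the Basic Construction of \cite{KL}. For a subvariety over $Y'$ it is the Whitney formula.

\begin{lemm}\label{lem-euler}
\begin{enumerate}
\item $e(Q,\theta)$ commutes with proper push-forward, flat pull-back and intersection with pseudo-divisors.
\item If $0\to Q_1\to Q\to Q_2\to0$ is exact and $\theta$ factors through $Q_2$, then $e(Q,\theta)=e(Q_2,\theta)\circ c_{\mathrm{top}}(Q_1)$.
\item If $\theta_\tau=(1-\tau)\theta_0+\tau\theta_1$ is surjective for infinitely many $\tau\in\CC$, including $0$ and $1$, then $e(Q,\theta_0)=e(Q,\theta_1)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The map $\pi_*$ is surjective, and the closed set $\hat Y$ is compatible with base change. So (1) follows from \eqref{euler} and the same properties of Chern classes and pseudo-divisors \cite[Chapters 2, 3]{Fu}. For (2), apply \eqref{euler} to classes coming from the space $\hat Y$ of $Q_2$, on which $G$ is an extension of $\ker(Q_2\to\cO(1))$ by $Q_1$.

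For (3), the set of $\tau$ for which $\theta_\tau$ has a zero on $Y\setminus Y'$ is constructible and has infinite complement. Hence it is finite. Let $T\subset\bA^1$ be its complement, and regard $\theta_\tau$ as one surjection over $(Y\setminus Y')\times T$. The pull-back $A_*Y'\to A_{*+1}(Y'\times T)$ is surjective, so $e(Q,\theta_\tau)(\alpha\times[T])=\beta\times[T]$ for some $\beta$. By (1), both $e(Q,\theta_0)\alpha$ and $e(Q,\theta_1)\alpha$ equal $\beta$.
\end{proof}

Now fix a DM stack $\cM$, an open $U\subset\cM$ with complement $\Delta$, and a vector bundle stack $\bE$ on $\cM$. Locally $\bE=[F/F']$, and we let $\Ob$ be the sheaf locally given by the cokernel of $F'\to F$. We write $\Ob_x$ for its fibre at $x$. For $Y\to\cM$, we write $Y_U$ and $Y_\Delta$ for the preimages of $U$ and $\Delta$.

\begin{defi}
A \emph{convex system} $\Theta$ assigns to each $x\in U$ a subset $\Theta_x\subset\Ob_x^\vee\setminus\{0\}$ closed under taking midpoints. A \emph{$\Theta$-cosection} on a scheme $Y\to U$ is a homomorphism $\Ob|_Y\to\cO_Y$ whose value at each point over $x$ lies in $\Theta_x$.
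\end{defi}

The pencil through two $\Theta$-cosections is surjective at every dyadic $\tau\in[0,1]$, so Lemma \ref{lem-euler}(3) applies to it.

\begin{defi}\label{def-adm}
Let $\bC\subset\bE$ be a closed subcone stack. A \emph{test line} in $\bC$ is a line bundle $L$ on a reduced quasi-projective scheme $P\to\cM$, with a linear morphism $L\to\bE|_P$ whose image lies in $\bC$. An \emph{annihilator} of $L$ consists of a proper surjection $q:Y\to P$, an affine bundle $j:J\to Y$, and a $\Theta$-cosection $\theta$ on $J_U$ that vanishes on $L$. We call $\bC$ \emph{admissible} if every test line in $\bC$ has an annihilator.
\end{defi}

Admissibility is preserved by base change on $\cM$ and by passing to closed subcones. It is also preserved by taking preimages under surjections $\bE'\to\bE$ of bundle stacks, with $\Theta$ pulled back.

Consider a test line of the form $L\subset F\oplus\cO_P\to F\to\bE|_P$, where $L$ is a subbundle and $F$ is a rank $r$ vector bundle surjecting onto $\bE|_P$. Put $Q=(F\oplus\cO_P)/L$. For any annihilator, $(\theta,0)$ induces a surjection $Q\to\cO$ over $J_U$, again denoted by $\theta$.

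\begin{lemm}\label{lem-move}
If $L$ has an annihilator, there is a unique map $e_\Theta(Q):A_*P\to A_{*-r}P_\Delta$ such that
\[
e_\Theta(Q)\circ q_*=q_*\circ(j^*)^{-1}\circ e(Q,\theta)\circ j^*
\]
for every annihilator. It satisfies Lemma \ref{lem-euler}(1) and (2), and its push-forward to $P$ is $c_r(Q)\cap(\cdot)$.
\end{lemm}

\begin{proof}
An annihilator defines the operator $\epsilon=(j^*)^{-1}e(Q,\theta)j^*$ on every scheme over $Y$, compatibly with proper push-forward. Two annihilators define the same operator on $Y_1\times_PY_2$. To see this, pull back to the affine bundle $J_1\times_PJ_2$ and apply Lemma \ref{lem-euler}(3).

Take first the two annihilators equal. Kimura's exact sequence \cite{Ki}
\[
A_*(Y\times_PY)\xrightarrow{\ \mathrm{pr}_{1*}-\mathrm{pr}_{2*}\ }A_*Y\lra A_*P\lra0
\]
shows that $q_*\epsilon$ factors through $A_*P$. For two different annihilators the resulting maps agree, because $A_*(Y_1\times_PY_2)\to A_*P$ is surjective. The other assertions follow from those for $e(Q,\theta)$, since annihilators pull back and $q_*$ is surjective.
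\end{proof}

Let $\bC$ be admissible. Let $X\to\cM$ be a quasi-projective scheme, $F\to\bE|_X$ a surjection from a vector bundle, and $C\subset F$ the preimage of $\bC$. On the reduced projective completion $p:P=\PP(C\oplus1)\to X$, the tautological bundle $L\subset F\oplus\cO$ is a test line. For a subvariety $B\subset C$ with closure $\bar B\subset P$, we define
\[
s^!_{F,\Theta}[B]=p_*\bigl(e_\Theta(Q)[\bar B]\bigr)\in A_*X_\Delta .
\]

\begin{prop}\label{prop-F}
This defines a homomorphism $s^!_{F,\Theta}:A_*C\to A_{*-r}X_\Delta$ whose push-forward to $X$ is the ordinary Gysin map of $F$. It commutes with proper push-forward in $X$ and with intersection by pseudo-divisors of $X$. If $\phi:F_1\to F$ is a surjection of vector bundles, then $s^!_{F_1,\Theta}\circ\phi^*=s^!_{F,\Theta}$.
\end{prop}

\begin{proof}
On $\PP(C)=P\setminus C$ we have $Q=F/L\oplus\cO$, and $\theta$ factors through $F/L$. By Lemma \ref{lem-euler}(2), $e_\Theta(Q)$ vanishes on the image of $A_*\PP(C)$. So $s^!_{F,\Theta}$ is well defined by excision. Its push-forward is the Gysin map by \cite[Proposition 3.3]{Fu}. The two commutation properties come from Lemma \ref{lem-move}.

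For the last assertion, let $H\subset F_1\oplus\cO$ be the preimage of $L$ over $P$. Let $\varpi:\PP(H)\to P$ be its projective bundle, with tautological line $L_1$. The natural map $\PP(H)\to\PP(\phi^{-1}C\oplus1)$ is proper, and it carries $\varpi^*[\bar B]$ to a cycle whose restriction to $\phi^{-1}C$ is $\phi^*[B]$. An annihilator of $L$ pulls back to one of $L_1$, and we have the exact sequence
\[
0\lra H/L_1\lra(F_1\oplus\cO)/L_1\lra Q\lra0 .
\]
The assertion follows from Lemma \ref{lem-euler}(2) and the identity $\varpi_*(c_{\mathrm{top}}(H/L_1)\cap\varpi^*\alpha)=\alpha$.
\end{proof}

\section{Moving cosections of bundle stacks}

We now descend the construction to $\cM$. Following \cite[\S3]{KL}, we use proper covers by schemes.

\begin{prop}[Localized Gysin map]\label{gysin}
An admissible cone $\bC\subset\bE$ has a canonical homomorphism $s^!_\Theta:A_*\bC\to A_*\Delta$ with the following properties.
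\begin{enumerate}
\item Its push-forward to $\cM$ is the ordinary Gysin map $s^!_\bE$.
\item It commutes with intersecting cycles by the divisor of a function on $\cM$.
\item For a surjection $\phi:\bE'\to\bE$ of bundle stacks, $s^!_{\phi^*\Theta}\circ\phi^*=s^!_\Theta$.
\item If a cosection $\sigma$ on $U$ with values in $\Theta$ vanishes on the support of $\bC|_U$, then $s^!_\Theta$ is the map $s^!_{\bE,\sigma}$ of \cite{KL}.
\end{enumerate}
\end{prop}

\begin{proof}
For quasi-projective $X\to\cM$, choose a surjection $F\to\bE|_X$. Compose the flat pull-back $A_*\bC_X\to A_*C$ with $s^!_{F,\Theta}$, where $\bC_X=\bC\times_\cM X$. The resulting map $s^!_X$ does not depend on $F$. Indeed, two choices $F,F'$ are both quotients of the vector bundle $F\times_\bE F'$, and Proposition \ref{prop-F} applies. The maps $s_X^!$ commute with proper push-forward.

By Chow's lemma there is a proper surjection $h:X\to\cM$ with $X$ quasi-projective. Then $X_2=X\times_\cM X$ is quasi-projective too. We claim that
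\begin{equation}\label{kimura}
A_*\bC_{X_2}\xrightarrow{\ \mathrm{pr}_{1*}-\mathrm{pr}_{2*}\ }A_*\bC_X\xrightarrow{\ h_*\ }A_*\bC\lra0
\end{equation}
is exact. The argument is Kimura's. For each integral closed $W\subset\cM$, choose a subvariety $W'\subset X$ that is generically finite over $W$, of degree $d>0$. Let $B$ be an integral cycle in $\bC$ or $\bC_X$ whose image in $\cM$ has closure $W$. Pull $B$ back along $W'\to W$ over the open set where this map is finite and flat, take the closure, and divide by $d$. This gives a cycle $\tilde B$ in $\bC_X$ or $\bC_{X_2}$. Extending linearly, we have
\[
h_*\tilde\beta=\beta,\qquad \mathrm{pr}_{1*}\tilde\alpha=\alpha,\qquad \mathrm{pr}_{2*}\tilde\alpha=\widetilde{h_*\alpha}
\]
for cycles $\beta$ in $\bC$ and $\alpha$ in $\bC_X$. So \eqref{kimura} is exact on cycles. Rational equivalences lift, since $\operatorname{div}\varphi=h_*\operatorname{div}(\varphi|_{\tilde B})$ for a rational function $\varphi$ on $B\subset\bC$. This proves the claim.

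Hence there is a unique $s^!_\Theta$ with $s^!_\Theta h_*=h_*s^!_X$. Comparing two choices of $X$ with their disjoint union shows that it is canonical. Properties (1) and (2) follow from Proposition \ref{prop-F}. Property (3) holds because a bundle surjecting onto $\bE'|_X$ also surjects onto $\bE|_X$.

In (4), the two maps agree on cycles over $\Delta$. On other cycles, $s^!_{\bE,\sigma}$ is computed on a proper $X\to\cM$ where $\sigma$ extends to a surjection $F\to\cO_X(D)$ with kernel $G$. There it sends $B\subset G$ to $D\cdot s^!_G[B]$. We may use $\sigma$ itself as annihilator. On $\bar B$ the kernel of $Q\to\cO(D)$ is $(G\oplus\cO)/L$. So \eqref{euler} and \cite[Proposition 3.3]{Fu} give $s^!_{F,\Theta}[B]=D\cdot s^!_G[B]$.
\end{proof}

\section{Constraining intrinsic normal cones by residues}

Let $E^\bullet\to\LL_{\cM/\cS}$ be a relative perfect obstruction theory \cite{BF}. Put $\bE=h^1/h^0((E^\bullet)^\vee)$ and $\Ob=\Ob_{\cM/\cS}=h^1((E^\bullet)^\vee)$. Let $\bc_\cM\subset\bE$ be the relative intrinsic normal cone, so that $[\cM]\virt=s^!_\bE[\bc_\cM]$.

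\'Etale locally, $\cM$ is a closed subscheme $M$ of an affine scheme $V$ smooth over $\cS$. Its ideal $I$ has generators $s_1,\dots,s_r$ such that the obstruction theory is
\[
[\cO_M^{r}\xrightarrow{ds}\Omega_{V/\cS}|_M]\lra[I/I^2\xrightarrow{d}\Omega_{V/\cS}|_M].
\]
The cone $\bc_\cM$ pulls back to $C_{M/V}\subset M\times\bA^r$. A section $u$ of $T_{V/\cS}$ acts on $\cO_V$ as the derivation $u(\phi)=\langle u,d\phi\rangle$. We call this map from $T_{V/\cS}$ to derivations the \emph{anchor}. Its kernel at $x$, that is, the kernel of $T_{V/\cS}|_x\to T_xV$, is $\fa_x$.

If $\cS$ is toric, then $V$ is log smooth and $\Omega_{V/\cS}$ is its sheaf of log one-forms. We then always shrink $V$ in the \'etale topology so that it has a chart $\Gamma\to\cO_V$, $m\mapsto\chi^m$. We identify $u\in\fa_x$ with the homomorphism $m\mapsto\langle u,d\log\chi^m\rangle$. If $\cS$ is also smooth, we take $\Gamma=\NN^n$, with $\chi_1,\dots,\chi_n$ part of a coordinate system.

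Let $\sigma:\Ob|_U\to\cO_U$ be a cosection, and suppose $M$ lies over $U$. Lift the components of $\sigma$ to $\sigma_i\in\cO_V$. Then $\sum\sigma_i\,ds_i\in I\,\Omega_{V/\cS}$, so there are $\omega_i\in\Omega_{V/\cS}$ satisfying \eqref{basic}. We call $(V,s_i,\sigma_i,\omega_i)$ a \emph{presentation} of $\sigma$. Its \emph{local residue} at $x\in M$ is
\[
\rho^V_x(u):\CC^r\lra\CC,\qquad y\longmapsto\sum y_i\,\omega_i(u)\qquad(u\in\fa_x).
\]

The \emph{minimal obstruction space} is $\Ob^{\min}_x=\Ext^1(\LL_{\cM/\cS},\CC_x)\subset\Ob_x$. It is the image of $(I/\fm_xI)^\vee\subset\CC^r$, so it contains the image of the fibre of $C_{M/V}$ over $x$.

\begin{lemm}\label{lem-res}
The form $\rho^V_x(u)$ descends to $\Ob_x$. Its restriction to $\Ob_x^{\min}$ does not depend on the presentation.
\end{lemm}

\begin{proof}
Differentiating \eqref{basic} gives $\sum ds_i\wedge\omega_i=0$ at $x$. Evaluate on $(v,u)$ with $v\in T_{V/\cS}|_x$. Since $ds_i(u)=0$, we get $\sum ds_i(v)\,\omega_i(u)=0$. This is the first assertion.

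Extend $u$ to a section $\tilde u$ of $T_{V/\cS}$. By \eqref{basic}, the restriction to $\Ob^{\min}_x$ is given by the class of $\tilde u(f)$ in $I/\fm_xI$. The class of $f$ in $I/I^2$ is the image of $\sigma\in h^{-1}(E^\bullet)$ in $h^{-1}(\LL_{\cM/\cS})$, and $\tilde u(I^2)\subset\fm_xI$. So the restriction depends only on the embedding $M\subset V$. It is unchanged if we lift this embedding to a scheme smooth over $V$, because \eqref{basic} pulls back. Two embeddings are \'etale locally dominated in this way by their fibre product over $\cS$.
\end{proof}

\begin{defi}\label{def-res}
A \emph{residue} of $\sigma$ consists of subspaces $\Ob^{\min}_x\subset K_x\subset\Ob_x$ and linear maps $\rho_x:\fa_x\to K_x^\vee$, for $x\in U$. We require that $U$ be covered by presentations satisfying $\rho^V_x(u)|_{K_x}=\rho_x(u)$ at all their points. The residue is \emph{full} if $K_x=\Ob_x$ for all $x$.
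\end{defi}

By Lemma \ref{lem-res}, every cosection has a unique residue with $K_x=\Ob_x^{\min}$. Extending it to larger subspaces makes \eqref{nonres} easier to satisfy. If $\cS$ is smooth and $\sigma$ descends to the absolute obstruction sheaf, then the $\omega_i$ can be chosen to come from $\Omega_V$. In that case $\rho=0$ is a full residue.

\begin{defi}\label{def-fuchs}
An arc $\gamma:\Spec\CC[\![t]\!]\to\cS$ is \emph{scalable} if its first order deformation $\gamma((1+\varepsilon)t)$ is trivial. The stack $\cS$ is \emph{Fuchsian} if it has a dense open substack $\cS^\circ$ such that every arc with generic point in $\cS^\circ$ is scalable.
\end{defi}

If $\gamma$ is lifted to a scheme $V$ smooth over $\cS$, scalability means that $t\dot\gamma$ is the anchor of a section of $\gamma^*T_{V/\cS}$.

\begin{exam}
Toric stacks are Fuchsian. An arc not contained in the boundary is a log morphism from the log disc, so $t\dot\gamma$ is a log tangent vector.

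Suppose a $G$-variety $X$ has an equivariant resolution that is log homogeneous in the sense of Brion \cite{Br}, meaning that $\operatorname{Lie}G$ generates its log tangent bundle. Lifting arcs to the resolution shows that $[X/G]$ is Fuchsian. This covers spherical varieties, through their smooth toroidal resolutions.

Neither a smooth curve nor $[\PP^1/\GG_a]$ is Fuchsian.
\end{exam}

The next lemma is modelled on the curve test for regular singularities \cite{De}, which explains our terminology.

\begin{lemm}\label{curve}
Let $V'$ be a scheme smooth over a Fuchsian stack $\cS$. Let $W\to V'$ be birational with $W$ reduced, and let $Z\subset W$ be closed and nowhere dense. There is a resolution $\tilde W\to W$, with a simple normal crossing divisor $D$ containing the preimage of $Z$, such that every section $\delta$ of $T_{\tilde W}(-\log D)$ locally satisfies
\[
\delta(\phi)=\langle u,d\phi\rangle\qquad\text{for all }\phi\in\cO_{V'}
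\]
for some section $u$ of $T_{V'/\cS}|_{\tilde W}$.
\end{lemm}

\begin{proof}
Choose a smooth dense open $V^\circ$ of both $V'$ and $W\setminus Z$, lying over $\cS^\circ$, on which the image of the anchor is a subbundle. For any arc in $V^\circ$ this subbundle contains $t\dot\gamma$, hence also $\dot\gamma$. So the anchor is surjective on $V^\circ$.

Choose $\tilde W$ so that $D=\tilde W\setminus V^\circ$ has simple normal crossings and the kernel of the anchor extends to a subbundle of $T_{V'/\cS}|_{\tilde W}$. The quotient bundle $H$ equals $T_{\tilde W}$ outside $D$. A local section $\eta$ of $H^\vee$ is therefore a one-form with poles on $D$. By scalability, $\langle\eta,t\dot\gamma\rangle\in\CC[\![t]\!]$ for every arc $\gamma$ not contained in $D$.

Suppose $\eta$ is not logarithmic along a component $\{w_1=0\}$ of $D$. In coordinates centred at a general point of this component,
\[
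\eta=w_1^{-k}\Bigl(b_1\frac{dw_1}{w_1}+\sum_{i>1}b_i\,dw_i\Bigr),\qquad k\ge1 .
\]
Here each $b_i$ is a unit or is divisible by $w_1$, and at least one is a unit. If $b_1$ is a unit, the arc $(t,0,\dots,0)$ gives $\langle\eta,t\dot\gamma\rangle$ a pole of order $k$. Otherwise some $b_i$ with $i>1$ is a unit. Then the arc with $w_1=t^2$, $w_i=t$ and all other coordinates zero gives a pole of order $2k-1$. Both cases are impossible.

Thus $H^\vee\subset\Omega_{\tilde W}(\log D)$ in codimension one, and hence everywhere. Dually $T_{\tilde W}(-\log D)\subset H$, and we take for $u$ a local lift of $\delta$.
\end{proof}

We can now prove the substitute for cone reduction. As in \cite[\S4]{KL}, the idea is to differentiate $f$ in the direction in which the cone is approached.

\begin{prop}\label{key}
Let $\cS$ be Fuchsian, and fix a presentation of $\sigma$. There are finitely many smooth varieties $D_j$ and a proper surjection $(x,y):\coprod D_j\to C_{M/V}$ with the following property. Zariski locally on $D_j$ there is a section $u$ of $T_{V/\cS}|_{D_j}$, with values in $\Sigma_x$, such that
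\begin{equation}\label{resonance}
\sum\sigma_i\,y_i=\sum\omega_i(u)\,y_i .
\end{equation}
If $\cS$ is toric, then $u$ is given by a constant homomorphism $\Gamma\to\QQ_{\ge0}$ on each $D_j$.
\end{prop}

\begin{proof}
Let $W\subset V\times\bA^1_z\times\bA^r_y$ be the closure of $\{s=zy,\ z\ne0\}$. Its fibre over $z=0$ is $C_{M/V}$. Apply Lemma \ref{curve} with $V'=V\times\bA^1$. Take $Z=\{z=0\}$, together with the preimage of the boundary if $\cS$ is toric. Write $\operatorname{div}z=\sum n_jD_j$ on $\tilde W$, with $n_j>0$. The $D_j$ cover $C_{M/V}$.

Near a point of $D_j$, choose coordinates adapted to $D$ with $D_j=\{w=0\}$, and put $\delta=n_j^{-1}w\,\partial_w$. Along $D_j$ we have $\delta(z)/z=1$, and $\delta(\phi)=0$ for every regular function $\phi$. Let $u$ be the $T_{V/\cS}$-component of the section given by Lemma \ref{curve}. Its anchor vanishes along $D_j$, so there it takes values in $\fa_x$.

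Put $g=\sum\sigma_iy_i$, so that $f=zg$. Pairing \eqref{basic} with $u$ gives
\[
\delta(z)\,g+z\,\delta(g)=z\sum y_i\,\omega_i(u).
\]
Dividing by $z$ and restricting to $D_j$ gives \eqref{resonance}.

If $\cS$ is toric, then on $D_j$ we have
\[
\langle u,d\log\chi^m\rangle=\delta(\chi^m)/\chi^m=\operatorname{ord}_{D_j}(\chi^m)/n_j\in\QQ_{\ge0}.
\]
If $\cS$ is also smooth, this says that $u=\sum u_k\xi_k$ on $D_j$, where $\xi_k=\chi_k\,\partial/\partial\chi_k$ and $u_k=\operatorname{ord}_{D_j}(\chi_k)/n_j$. When $u_k>1$, the function
\[
\sum y_i\,\omega_i(\xi_k)=\frac{\xi_k(f)}{z}=\frac{\chi_k}{z}\,\frac{\partial f}{\partial\chi_k}
\]
vanishes on $D_j$. Replacing each such $u_k$ by $0$ therefore preserves \eqref{resonance}, and puts $u$ in the unit cube.
\end{proof}

For a non-resonant pair $(\sigma,\rho)$, we define
\begin{equation}\label{Theta}
\Theta_x=\{\theta\in\Ob_x^\vee\ :\ \theta|_{K_x}=\sigma_x|_{K_x}-\rho_x(u)\text{ for some }u\in\Sigma_x\}.
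\end{equation}
This is a convex system by \eqref{nonres}, and $\sigma_x\in\Theta_x$.

\begin{prop}\label{admissible}
If $\cS$ is Fuchsian, then $\bc_\cM$ is admissible for \eqref{Theta}.
\end{prop}

\begin{proof}
Let $L$ be a test line on $P$. \'Etale locally on $P_U$, a generator of $L$ gives a morphism to the cone $C_{M/V}$ of a presentation as in Definition \ref{def-res}. Pulling back the covers of Proposition \ref{key}, we obtain an $h$-cover of $P_U$. By \cite[Theorem 3.1.9]{Vo}, it is refined by a Zariski cover $\{Y_\beta\}$ of a scheme $Y^\circ$ that is projective and surjective over $P_U$. We replace $Y^\circ$ by the disjoint union of its reduced irreducible components.

Each $Y_\beta$ now carries a presentation and a section $u_\beta$ with values in $\Sigma_x$. By Lemma \ref{lem-res}, and because $Y_\beta$ is reduced,
\[
\theta_\beta=\bigl(\sigma_i-\omega_i(u_\beta)\bigr)_i
\]
is a $\Theta$-cosection on $Y_\beta$. By \eqref{resonance}, it vanishes on $L$.

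\smallskip
\emph{If $\cS$ is toric, we can arrange that the $u_\beta$ agree at common points.} We work on one component of $Y^\circ$, with generic point $\eta$. The log structure has charts on the Zariski cover $\{Y_\beta\}$, so there are canonical generization maps $\Gamma_p\to\Gamma_\eta$ for all points $p$. Fix a nonempty $Y_{\beta_0}$. The constant homomorphism $u_{\beta_0}$ factors through $\Gamma_\eta$. Let $u(p)$ be its composite with $\Gamma_p\to\Gamma_\eta$. Then $u(p)\in\Sigma_p$; in the smooth case this holds because generization sends each generator to a generator or to zero.

On each $Y_\beta$, the vectors $u(p)$ pair to constants with the forms $d\log\chi^m$ and to zero with the forms $d\phi$. These forms generate $\Omega_{V/\cS}$, so $u$ is a regular section. We replace $u_\beta$ by $u$. The image of $L$ lies in $\Ob^{\min}_x$ at every point. By Lemma \ref{lem-res}, the new $\theta_\beta$ agrees with $\theta_{\beta_0}$ on $L$ over the dense open set $Y_\beta\cap Y_{\beta_0}$. So it still vanishes on $L$.

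\smallskip
It remains to glue the $\theta_\beta$. Extend $Y^\circ$ to a scheme projective over $P$, blow up the added boundary, and take the disjoint union with $P_\Delta$. This gives a proper surjection $Y\to P$ with $Y$ quasi-projective and $Y_U=Y^\circ$. The inclusion $Y_U\subset Y$ is an affine morphism. By Jouanolou's lemma \cite{Jo}, there is an affine bundle $J\to Y$ whose total space is affine. Then $J_U$ is affine.

Cover $J_U$ by finitely many principal open sets $\{h_k\ne0\}$, each lying over some $Y_{\beta(k)}$. For large $N$, each $h_k^N\theta_{\beta(k)}$ extends to a cosection on $J_U$ that vanishes at the zeros of $h_k$. Choose $g_k$ with $\sum g_kh_k^N=1$, and put
\[
\theta=\sum g_kh_k^N\,\theta_{\beta(k)} .
\]
At each point, $\theta$ is an affine combination of the $\theta_\beta$ defined there. So it vanishes on $L$. Its restriction to $K_x$ is $\sigma_x-\rho_x(u)$, where $u$ is the same combination of the $u_\beta$. This $u$ lies in $\Sigma_x$, because either $\Sigma_x=\fa_x$ or the $u_\beta$ agree. Thus $(Y,J,\theta)$ is an annihilator.
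\end{proof}

\section{Localized virtual cycles}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Theta$ be the system \eqref{Theta}. By Propositions \ref{admissible} and \ref{gysin}, we may define
\[
[\cM]\virt\loc=s^!_\Theta[\bc_\cM]\in A_*(\cM\setminus U).
\]
Its push-forward is $[\cM]\virt$ by Proposition \ref{gysin}(1). If cone reduction holds, it is the class of Kiem and Li by Proposition \ref{gysin}(4). Deformation invariance is Theorem \ref{constancy} below.
\end{proof}

We state deformation invariance in the setting of \cite[Theorem 5.2]{KL}. Let $\cN$ be a DM stack with a perfect obstruction theory $F^\bullet$ relative to $\cS$. Let $\cN\to T$ be a morphism to a smooth curve, let $\tau:0\to T$ be a point, and put $\cM=\cN\times_T0$. We assume that there is a distinguished triangle
\[
F^\bullet|_\cM\lra E^\bullet\lra\cO_\cM[1]\xrightarrow{+1}
\]
mapping to the triangle of cotangent complexes of $\cM\to\cN\to\cS$, where the third term is given by a uniformizer $t$ at $0$. Shrinking $T$, we assume that $0$ is the divisor of $t$.

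Let $(\sigma,\rho)$ be non-resonant on an open subset of $\cN$. We pull back $\sigma$, $K_x$ and $\rho_x$ along the surjection $\Ob_{\cM/\cS}\to\Ob_{\cN/\cS}|_\cM$. This gives a non-resonant pair on the corresponding open subset of $\cM$. Indeed, a presentation for $\cN$ gives one for $\cM$ by adding $s_{r+1}=t$, $\sigma_{r+1}=0$ and $\omega_{r+1}=0$. The system \eqref{Theta} of $\cM$ is the pull-back of that of $\cN$.

\begin{theo}\label{constancy}
If $\cS$ is Fuchsian, then $[\cM]\virt\loc=\tau^![\cN]\virt\loc$.
\end{theo}

\begin{proof}
Let $\bF$ be the bundle stack of $F^\bullet$. Over $\cM\times\bA^1_z$, let $\be$ be the fibre product of the surjection $\bE\to\bF|_\cM$ with multiplication by $z$ on $\bF|_\cM$. Let $\phi:\be\to\bF|_{\cM\times\bA^1}$ be the projection to the source of the multiplication. Then $\phi$ is a surjection of bundle stacks. At $z=1$ it is $\bE\to\bF|_\cM$, and at $z=0$ it is the projection $\bF|_\cM\times\bA^1\to\bF|_\cM$.

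We use the double deformation of Kim, Kresch and Pantev \cite{KKP}, recalled in \cite[\S5]{KL}. Let $\bD\subset\be$ be the normal cone to $\cM\times\bA^1$ in the deformation space of $\cN\to\cS$. The specialization of $[\bD]$ at $z=1$ is $[\bc_\cM]$. Its specialization at $z=0$ is rationally equivalent, within the fibre of $\bD$, to the cycle of the normal cone $\bc'$ to $\cM$ in $\bc_\cN$.

In a chart $(V,s)$ of $\cN$, the cone $\bD$ is the normal cone of the equations $(s/z,t)$. Its points are limits of scalar multiples of $(s/z,t)$, and $\phi$ is the first projection. A limit of scalar multiples of $s$ lies in the normal cone of $\{s=0\}$. So $\bD$ is supported in $\phi^{-1}\bc_\cN$, which is admissible by Proposition \ref{admissible}.

The class $s^!_\Theta[\bD]\in A_*((\cM\setminus U)\times\bA^1)$ has the same specialization at $0$ and at $1$. By Proposition \ref{gysin}(2), this gives
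\[
[\cM]\virt\loc=s^!_\Theta[\bc'].
\]

In the chart, write the cone of $\cN$ as $\Spec\bigoplus_dR_d$. The ideal of $\cM$ in it is $(t,R_+)$, whose $n$-th power is $\bigoplus_dt^{\max(n-d,0)}R_d$. The associated graded ring is $\bigoplus_{i,d}t^iR_d/t^{i+1}R_d$. So $\bc'$ is also the normal cone to $\{t=0\}$ in $\bc_\cN$. Computing its cycle on each component of $\bc_\cN$, we find
\[
[\bc']=\tau^![\bc_\cN]\times[\bA^1]+\beta\times[0],
\]
where $\beta$ is the part of $[\bc_\cN]$ lying in $\{t=0\}$. The second term is rationally equivalent to zero in $\phi^{-1}\bc_\cN$. By Proposition \ref{gysin}(3) and (2),
\[
s^!_\Theta[\bc']=s^!_\Theta\tau^![\bc_\cN]=\tau^![\cN]\virt\loc.\qedhere
\]
\end{proof}

\section{Sharpness of the hypotheses}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
One direction is Theorem \ref{main}. For the other, suppose $\cS$ is smooth and has an arc that is not scalable. Lift it to an arc $\gamma_0$ in an affine scheme $V_0$ smooth over $\cS$. Put $V=V_0\times\bA^1_t$, $\gamma=(\gamma_0,t)$ and $x=\gamma(0)$.

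Let $R$ be the cokernel of the anchor $\gamma^*T_{V/\cS}\to\gamma^*T_V$. By assumption $t\dot\gamma\ne0$ in $R$. Since $\CC(\!(t)\!)/\CC[\![t]\!]$ is an injective module, there is a homomorphism $\lambda:R\to\CC(\!(t)\!)/\CC[\![t]\!]$ with $\lambda(\dot\gamma)=t^{-2}$. As $R$ is finitely generated, $t^N\lambda=0$ for some $N\ge2$. Multiplying $\lambda$ by $Nt^{N+1}$, we obtain
\[
\eta:\gamma^*T_V\lra t\,\CC[\![t]\!]/(t^{N+1}),\qquad\eta(\dot\gamma)=Nt^{N-1},
\]
which vanishes on the image of the anchor.

Choose coordinates $t,z_2,\dots,z_m$ centred at $x$ with $\gamma^*z_i\in(t^{N+2})$. Let $p_i(t)$ be a polynomial representing $\eta(\partial/\partial z_i)$, so that $p_i(0)=0$. Put
\[
s=(t^N,z_2,\dots,z_m),\qquad\sigma=(1,p_2,\dots,p_m),\qquad f=t^N+\sum p_iz_i .
\]
After shrinking $V$, the scheme $\cM=\{s=0\}$ is supported at $x$, and $[\cM]\virt=N[x]$.

Along $\gamma$, the absolute differential of $f$ is congruent to $\eta$ modulo $t^{N+1}$. So $\xi(f)\in(t^{N+1},z_2,\dots,z_m)$ for every section $\xi$ of $T_{V/\cS}$. Thus \eqref{basic} holds with $\omega_1(x)=0$. In particular $\sigma$ is a cosection, and it is surjective.

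Let $u\in\fa_x$, and extend it to a section $\tilde u$. Since $f\in\fm_x^2$ and $\tilde u(\fm_x)\subset\fm_x$, we have $\sum s_i\,\omega_i(\tilde u)=\tilde u(f)\in\fm_x^2$. This forces $\omega_i(u)=0$ for $i\ge2$. So $\rho=0$ is a full residue, and \eqref{nonres} holds on all of $\cM$ although $[\cM]\virt\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
We begin with $n=1$. Suppose $u_0=a/N$ with $1\le a\le N$. Let $V=\bA^2_{w,t}$ with boundary $\{w=0\}$, and put
\[
s=(t^N,\ w-t^a),\qquad\sigma=\bigl(1,\ \tfrac Na\,t^{N-a}\bigr).
\]
Then $\cM=\{s=0\}$ is supported at the origin and has virtual degree $N$. We compute
\[
df=\tfrac Na\,(s_1+t^{N-a}s_2)\,d\log w+s_2\,d\sigma_2 .
\]
At the origin this gives $\rho(u)=\frac Na\,u\,\sigma$, both for $a<N$ and for $a=N$. So the only solution is $u=u_0$.

Suppose $u_0=0$. Let $\cM=\PP^1_w$ with boundary $\{w=0\}$, presented as the zero locus of the zero section of $\cO(-1)$. Its virtual degree is $-1$. Let $\sigma:\cO(-1)\to\cO$ vanish at $w=0$. Here $s=f=0$, so we may take $\omega=d\log w$ near $0$. The only solution is then $(x,u)=(0,0)$.

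For general $n$, take the product of these examples over the coordinates of $u_0$, with the sum of the cosections and of the residues. A solution on the product is a solution on each factor, and the virtual degrees multiply.
\end{proof}

\begin{rema}
We have proved sharpness only for smooth $\cS$, which is the setting of \cite{KL}. For singular toric stacks we do not claim that $\Sigma_x$ is minimal.
\end{rema}

\section{Application: Relative critical loci}

Let $\cV$ be a DM stack smooth over a Fuchsian stack $\cS$, for instance a log smooth DM stack. For a function $f$ on $\cV$, the zero locus $\cM$ of $df\in\Omega_{\cV/\cS}$ has a perfect obstruction theory relative to $\cS$.

\begin{prop}\label{prop-crit}
Let $\xi$ be a section of $T_{\cV/\cS}$ with $\xi(f)=f$. Then contraction with $\xi$ is a cosection of $\Ob_{\cM/\cS}$. It localizes $[\cM]\virt$ to the closure of $\{x\in\cM:\xi(x)\in\Sigma_x\}$.
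\end{prop}

\begin{proof}
In a local frame $\omega_i$ of $\Omega_{\cV/\cS}$, write $df=\sum s_i\omega_i$ and put $\sigma_i=\omega_i(\xi)$. Then $\sum\sigma_is_i=\xi(f)=f$, so this is a presentation. Its local residue at $u$ is contraction with $u$, which does not depend on the frame. We obtain a full residue, for which $\sigma_x=\rho_x(u)$ means $\xi(x)=u$. Now apply Theorem \ref{main}.
\end{proof}

For a normal crossing boundary, the cycle thus localizes to the closure of the set of zeros of the vector field $\xi$ at which all its weights on the boundary coordinates lie in $\QQ\cap[0,1]$.

\begin{exam}\label{ex-span}
Give $\cV=\bA^3$ its toric boundary, and put
\[
f=w_1^3w_3+w_1w_2+w_2^3,\qquad \xi=\tfrac23w_1\partial_1+\tfrac13w_2\partial_2-w_3\partial_3 .
\]
The field $\xi$ vanishes only at the origin, where it has a negative weight. So the cosection is non-resonant on all of $\cM$.

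Let $m_1,m_2,m_3$ be the monomials of $f$. The forms $d\log m_i$ are a frame in which $s=(m_1,m_2,m_3)$, and $\Ob_{\cM/\cS}=\cO_\cM^3$. The arcs $(t,t^4,t)$, $(t,t,t)$ and $(t^3,t,t)$ show that the fibre of the cone at the origin contains the three coordinate axes. Hence every cosection satisfying cone reduction vanishes at the origin. This includes every cosection of the absolute obstruction sheaf.
\end{exam}

Our last result extends the cosection localized cycle of Jiang and Thomas \cite{JT} to the relative setting.

\begin{coro}\label{cor-JT}
Let $\cM\subset\cV$ be the zero locus of a section $s$ of a vector bundle $F$. Regard $\cN=\Spec\Sym\Ob_{\cM/\cS}$ as the relative critical locus of the function $f=\langle p,s\rangle$ on $F^\vee$. Then the Euler vector field of $F^\vee$ localizes $[\cN]\virt$ to a class
\[
[\cN]\virt\loc\in A_*\cM .
\]
\end{coro}

\begin{proof}
The Euler field $\xi$ satisfies $\xi(f)=f$. Outside the zero section its anchor does not vanish, so $\xi(x)\notin\fa_x$. Apply Proposition \ref{prop-crit}.
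\end{proof}

Cone reduction fails here already for $s=w$ on $\bA^1$ with boundary $\{w=0\}$. In that case the cone of $\cN$ is spanned by $p\,d\log w+dp$, on which the cosection takes the value $p$. This is nonzero at every point of $\cN\setminus\cM$.

\end{document}
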